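\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\as}{\alpha_s}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\head}[1]{\emph{\textbf{#1}}}
\allowdisplaybreaks

\begin{document}
\title{Moment Reweighting to All Logarithmic Orders for a Continuum of Event Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that moment reweighting of a Monte-Carlo sample can control the logarithmic accuracy of infinitely many observables at once.
The event weight depends on two angularities, which measure the soft and collinear scales of each event, and is fixed by finitely many moments of single-differential resummed spectra.
In the standard limit $\as\to0$ at fixed $\as L$, the sample then reproduces a continuous family of event shapes to every logarithmic order.
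The weights are positive and bounded, and all other observables keep the logarithmic accuracy that the prior had on this family.
We assume that the prior has the correct leading logarithms and depends smoothly on the cuts, and we prove both properties for an independent-emission shower.
For a prior whose next-to-leading logarithms err in the cusp and collinear coefficients, two thrust moments also correct the broadenings, heavy jet mass, $C$-parameter and angularities.
No finite product of slowly varying single-angularity weights can do the same.
\end{abstract}
\maketitle

Collider measurements are interpreted with Monte-Carlo (MC) event generators, whose parton showers resum the large logarithms of quantum chromodynamics (QCD).
For a cut $V<e^{-L}$ on an event shape, a prediction has N$^k$LL accuracy if its relative error is $\cO(\as^k)$ as $\as\to0$ at fixed $\as L$.
The cases $k=0,1,2$ are called leading-logarithmic (LL), NLL and NNLL.
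This limit is the standard test of a shower~\cite{PS20}, and the best showers now reach NNLL for global event shapes~\cite{PS24,PS26}.

Analytic resummation is easier to carry to high orders, and it is available for continuous families of observables such as the angularities~\cite{Bell,PWZ18}.
Matching schemes can import such a calculation for a chosen resolution variable~\cite{Geneva}.
A more flexible route was opened by Assi, H\"oche, Lee and Thaler~\cite{AHLT}, who gave a prior sample positive maximum-entropy weights that enforce logarithmic moments of thrust.
They observed that jet broadening improves as well.
The method has since been extended to energy flow polynomials~\cite{ALT}, resummed Drell--Yan spectra~\cite{DY} and fixed-order matching~\cite{APW}.

Less is known about the formal accuracy of the reweighted sample.
The imposed moments are correct by construction, but Ref.~\cite{ALT} describes the gain for other observables as empirical.
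Reference~\cite{APW} bounds the total-variation error of one constrained spectrum.
That bound does not extend to other observables, and it does not control relative errors at fixed $\as L$, where cross sections are exponentially small.
Earlier, Lustermans, Papaefstathiou and Waalewijn~\cite{LPW} reweighted flat phase space to the joint NLL distribution of $n$ angularities.
They found numerically that $n=2$ predicts other angularities far better than $n=1$, with diminishing returns beyond.

In this letter, we derive the effect of a two-angularity weight on other event shapes and then invert it.
The result is a reweighting that matches a continuum of event shapes to any logarithmic order, with no joint resummation as input (Theorem~1).
We also show when thrust alone fixes other shapes at NLL (Theorem~2), and that products of single-angularity weights cannot replace the joint weight (Theorem~3).
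The results are asymptotic in $\as$ and rest on assumptions about the prior that are stated below.

\head{Soft and Collinear Scales of an Event.}
Consider $e^+e^-$ annihilation into massless particles at energy $Q$, with $\as=\as(Q)$.
Positive constants $c$ and $C$ are independent of $\as$ and of the cuts, and may change between lines.
For an event $\Phi$, define angularities about minimizing axes~\cite{LNT},
\begin{equation}
e_\beta=\min_{n_1,n_2}\sum_i z_i\,\theta_i^{\beta}\,,
\end{equation}
where $z_i=E_i/Q$, $\theta_i=\sin(\vartheta_i/2)$, and $\vartheta_i$ is the angle to the nearer axis.
Thrust is a member of this family, since $\tau\equiv1-T=2e_2$.
From $\theta_i\le1$, $\sum_i z_i=1$ and Jensen's inequality,
\begin{equation}\label{eq:kin}
e_\gamma\le e_\beta\ \ (\gamma\ge\beta)\,,\qquad
e_\gamma\le e_\beta^{\gamma/\beta}\ \ (\gamma\le\beta)\,.
\end{equation}
These are the known boundaries of the two-angularity phase space~\cite{LMN}.

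In the Lund plane with coordinates $u=\as\ln(1/z)$ and $\eta=\as\ln(1/\theta)$, the cut $e_\beta<e^{-L}$ forbids emissions in the triangle $\Delta=\{u,\eta\ge0:\,u+\beta\eta<\as L\}$.
We label the cut by the intercepts of this triangle,
\begin{equation}
t=(x,y)=(\as L,\ \as L/\beta)\,,
\end{equation}
which give the soft and collinear scales of resummation.
The LL probability to leave a region $\Omega$ empty is $e^{-R(\Omega)/\as}$, where
\begin{equation}
R(\Omega)=\int_\Omega du\,d\eta\;\omega(u+\eta)\,,\quad
\omega(\ell)=\frac{4C_F/\pi}{1-2b_0\ell}\,,
\end{equation}
and $b_0=(11C_A-2n_f)/(12\pi)$.
We fix $\ell_*<1/(2b_0)$ and keep $x$ and $y$ a fixed distance below $\ell_*$.

An event shape $V$ is \emph{of type $\beta$} if it vetoes the same triangle as $e_\beta$ and obeys $V\ge c\,e_\beta$.
Recoil-free angularities about other axes qualify, as do thrust-axis angularities with $\beta>1$.
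Heavy jet mass and the $C$-parameter are of type~2, and the total and wide broadenings are of type~1.%
\footnote{The squared hemisphere masses sum to at least $T\tau Q^2\ge\tau Q^2/2$.
The $C$-parameter $\frac32\sum_{ij}z_iz_j\sin^2\vartheta_{ij}$ is at least $\frac32e_2$, as seen by taking axes along $\pm\vec p_j$.
Finally, $2B_W\ge B_T\ge e_1/2$.}
Let $q(\Phi)$ be the prior and $\Sigma_q$ its probability to pass a cut.
Our first assumption is LL accuracy for one and two vetoes~\cite{LMN,LPW}, with a remainder of NLL size.

\emph{Assumption A.}
For the shapes $V$ and exponents $\gamma$ in use, and triangles with intercepts below $\ell_*$,
\begin{align}
\Sigma_q(V<e^{-L})&\ge c\,e^{-R(\Delta)/\as}\,,\nonumber\\
\Sigma_q(V<e^{-L},\,e_\gamma<e^{-L'})&\le C\,e^{-R(\Delta\cup\Delta')/\as}\,.
\label{eq:A}
\end{align}
This includes the case with no cut on $V$, labeled $t=0$.

Some such assumption is needed, since bounded weights cannot change leading logarithms.
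Write $\mathbb{P}_t$ and $\langle\cdot\rangle_t$ for probabilities and averages over prior events that pass the cut on $V$, and let $\ell_\gamma=\as\ln(1/e_\gamma)$.

\emph{Lemma 1.}
Under Assumption~A, for $\delta$ between zero and a fixed $\delta_0>0$,
\begin{equation}\label{eq:loc}
\mathbb{P}_t\big(|\ell_\gamma-\min(x,\gamma y)|>\delta\big)\le C\,e^{-c\delta^2/\as}\,.
\end{equation}

\emph{Proof.}
Equation~\eqref{eq:kin} and $V\ge c\,e_\beta$ give $\ell_\gamma\ge\min(x,\gamma y)-C\as$ for every event that passes.
An upward deviation by $\delta$ is a second veto.
Its triangle $\Delta'$ has a tip of area $\delta^2/(2\gamma)$, lying in $u>x$ if $\gamma\ge\beta$ and in $\eta>y$ if $\gamma\le\beta$.
The tip is outside $\Delta$, and $\omega\ge4C_F/\pi$.
The ratio of the two lines of Eq.~\eqref{eq:A} gives the claim.~$\square$

Now choose exponents $\beta_-$ and $\beta_+$ strictly below and above all types of interest, and define
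\begin{equation}
s(\Phi)=(\hat x,\hat y)=\big(\ell_{\beta_+},\ \ell_{\beta_-}/\beta_-\big)\,,
\end{equation}
with both entries clipped to $[0,\ell_*]$.
By Lemma~1,
\begin{equation}\label{eq:mom}
\langle|s-t|^n\rangle_t=\cO(\as^{n/2})\,.
\end{equation}
An event that survives a veto therefore records both scales of that veto, whichever shape was used to impose it.

\head{Effect of a Two-Scale Weight.}
Consider the reweighted distribution
\begin{equation}\label{eq:w}
p(\Phi)=q(\Phi)\,w(\Phi)\,,\qquad
w(\Phi)=\frac{e^{f(s(\Phi))}}{\langle e^{f(s)}\rangle_0}\,,
\end{equation}
where $f$ is a function on $[0,\ell_*]^2$ with $f(0)=0$, supremum norm $\|f\|$ and Lipschitz constant $\Lip f$.
The cross section at $t$ changes by
\begin{equation}
\cK[f](t)\equiv\ln\frac{\Sigma_p}{\Sigma_q}
=\ln\langle e^{f(s)}\rangle_t-\ln\langle e^{f(s)}\rangle_0\,.
\end{equation}
The derivative of $\cK$ in a direction $g$ is a difference of two averages of $g(s)$, with and without the cut.
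Each is taken with a tilt of density at most $e^{2\|f\|}$.
For $g(0)=0$, Eq.~\eqref{eq:mom} thus gives
\begin{align}
|\cK'[f]g|&\le2\|g\|\,,\nonumber\\
|\cK'[f]g-g(t)|&\le C e^{2\|f\|}\sqrt{\as}\,\Lip g\,.
\label{eq:der}
\end{align}
Integrating from $0$ to $f$ yields the transfer formula
\begin{equation}\label{eq:transfer}
\ln\frac{\Sigma_p}{\Sigma_q}=f\Big(\as L,\frac{\as L}{\beta}\Big)
+\cO\big(e^{2\|f\|}\sqrt{\as}\,\Lip f\big)\,,
\end{equation}
for every shape of type $\beta$ and uniformly down to $L=0$.
Up to a small blur, each pair $(L,\beta)$ responds to its own value of $f$.
One function of two variables can therefore adjust a whole family of spectra.

\head{Sudakov-Normalized Moments.}
Let $\Sigma_r(t)$ be the resummed target for a set of cuts $A_t$, weighted by a measure $d\nu(t)$.
The error of the prior is
\begin{equation}
D(t)=\ln\big[\Sigma_r(t)/\Sigma_q(t)\big]\,.
\end{equation}
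Ordinary logarithmic moments are dominated by the Sudakov peak at $L\sim\as^{-1/2}$.
To put all cuts on the same footing, we divide by the target.
For basis functions $G_a$ spanning a space $\cF$, we set $f=\sum_a\lambda_aG_a$ and define
\begin{equation}
g_a(\Phi)=\int d\nu(t)\,G_a(t)\,\frac{\Theta(\Phi\in A_t)}{\Sigma_r(t)}\,.
\end{equation}
The coefficients $\lambda_a$ are fixed by the moment conditions
\begin{equation}\label{eq:cond}
\int d\Phi\,p(\Phi)\,g_a(\Phi)=\int d\nu(t)\,G_a(t)\,.
\end{equation}
The right side is the target's value for this moment, and only single-differential spectra enter.

Equation~\eqref{eq:w} keeps the exponential form of Ref.~\cite{AHLT}, but here the constrained functions differ from those in the exponent.
Survey sampling uses the same separation under the name instrumental-variable calibration~\cite{Kott}.
The factor $1/\Sigma_r$ plays the role of a multicanonical weight~\cite{BN}.

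With $\Pi$ the orthogonal projection onto $\cF$ in $L^2(\nu)$, the solutions of Eq.~\eqref{eq:cond} are the fixed points of
\begin{equation}\label{eq:iter}
f\ \mapsto\ f-\Pi\big(\Sigma_p/\Sigma_r-1\big)\,,
\end{equation}
a variant of iterative scaling~\cite{DR}.
Each step requires only final-state momenta from the existing sample.

\head{Constraining a Continuum of Event Shapes.}
Take a family $V_\beta$ of type $\beta$, and the window
\begin{equation}
W=\{x_1\le x\le x_2,\ \ \beta_1\le x/y\le\beta_2\}\,,
\end{equation}
with fixed $0<x_1<x_2$ and $\beta_1<\beta_2$.
Let $d\nu=dx\,dy$ on $W$.
To undo the blur in Eq.~\eqref{eq:transfer} at all orders, we need it to vary smoothly with the cut.
Let $\mathcal{A}$ be the class of smooth, $\as$-dependent functions on $W$ whose derivatives of each order, including zero, are bounded by a power of $\ln(1/\as)$.
Call a function \emph{regular} if, for every $k$, it lies within $\cO(\as^k)$ of a member of $\mathcal{A}$.

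\emph{Assumption B.}
On $W$, the error $D$ is bounded and regular, and the following moments are regular:
\begin{equation}
m_{ij}(t)=\as^{-(i+j)/2}\big\langle(\hat x-x)^i(\hat y-y)^j\big\rangle_t\,.
\end{equation}

This holds whenever these quantities have expansions in $\sqrt{\as}$ with coefficients smooth in $\as L$ and $\beta$.
It does not require any subleading logarithm of the prior to be correct.
In the End Matter, we prove Assumptions A and B for an independent-emission shower with running coupling.

As a basis, we take the mixed logarithmic monomials $\hat x^m\hat y^n$ with $m+n\le N$, continued in a bounded way outside the window:
\begin{equation}\label{eq:space}
\cF=\big\{\chi(s)\,P(\pi(s))\ :\ \deg P\le N\big\}\,.
\end{equation}
Here $\chi$ is a fixed Lipschitz function with values in $[0,1]$, equal to one near $W$ and zero near the origin.
The map $\pi$ sends $s$ to the nearest point of $W^+$, the set within distance $d/(8N^2)$ of $W$, where $d$ is the minimal width of $W$.

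\emph{Theorem 1.}
Assume A and B, and let $\epsilon=\sup_W|D|$.
Fix any $0<\sigma<1/8$ and set $N=\lfloor\as^{-\sigma}\rfloor$.
For small $\as$, the iteration~\eqref{eq:iter} started at $\Pi D$ converges to a solution of Eq.~\eqref{eq:cond}.
For every $k$, this solution obeys
\begin{align}
\sup_{t\in W}\Big|\ln\frac{\Sigma_p(t)}{\Sigma_r(t)}\Big|&=\cO(\as^k)\,,\label{eq:main}\\
\sup_\Phi|\ln w(\Phi)|&\le3\epsilon+\cO(\as^k)\,.\label{eq:bound}
\end{align}

The proof is in the End Matter.
By Eq.~\eqref{eq:main}, an N$^k$LL input makes the sample N$^k$LL accurate for every $\beta\in[\beta_1,\beta_2]$ simultaneously, even if the prior is only LL accurate.
The number of moments, $(N+1)(N+2)/2$, grows as an arbitrarily small power of $1/\as$.
Compatibility of the constraints, which Ref.~\cite{AHLT} had to assume for multiple observables, is part of the conclusion.

Equation~\eqref{eq:bound} protects the rest of the simulation.
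If the prior is N$^j$LL accurate on the family, with an input at least as accurate, then $\epsilon=\cO(\as^j)$.
Every cross section, with arbitrary cuts, then changes by a factor $e^{\cO(\as^j)}$.
An NLL shower thus stays NLL wherever it was, including for non-global observables.
Since $\langle w^2\rangle_0\le\sup w$, the effective fraction of events is at least $e^{-3\epsilon}$, up to $\cO(\as^k)$.
Finally, $f$ is nonzero only on a fraction $\cO(e^{-c/\as})$ of events, so the fixed-order accuracy of the prior is retained.

\head{Transfer to Unconstrained Observables.}
Equation~\eqref{eq:transfer} also applies to shapes that are absent from the input.
For global, recursively infrared-and-collinear safe shapes, the NLL result of Ref.~\cite{CAESAR} is a Sudakov factor times a multiple-emission function, with relative corrections of $\cO(\as)$.
The two-loop cusp coefficient~\cite{CMW} enters only through the integral of the squared running coupling over $\Delta$.
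The hard-collinear coefficient enters only through the integral of the coupling along the edge $u=0$.

Suppose that the prior obeys this formula with incorrect values of these two coefficients.
With $X=2b_0x$ and $Y=2b_0y$, the two integrals give
\begin{equation}\label{eq:defect}
D=\kappa_1G_1+\kappa_2G_2+\cO(\as)\,,
\end{equation}
where $G_2=-\ln(1-Y)$ and
\begin{equation}\label{eq:G1}
G_1=\frac{X\ln(1-Y)-Y\ln(1-X)}{X-Y}=\sum_{i,j\ge1}\frac{X^iY^j}{i+j}\,.
\end{equation}
The constants $\kappa_1$ and $\kappa_2$ are common to all shapes, and we need not know them.

\emph{Theorem 2.}
Let Assumption~A and Eq.~\eqref{eq:defect} hold for a class of shapes that includes thrust.
Take $\cF=\operatorname{span}(G_1,G_2)$, and impose the two conditions~\eqref{eq:cond} on thrust alone, with $d\nu=dx$ on any fixed interval.
For small $\as$ there is a solution with
\begin{equation}
\Sigma_p/\Sigma_r=1+\cO(\sqrt{\as})
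\end{equation}
for every shape in the class, uniformly for $0\le\as L\le x_2$.

\emph{Proof.}
On the thrust line $X=2Y$, the analytic functions $G_1=Y^2+\dots$ and $G_2=Y+\dots$ are linearly independent.
By Eq.~\eqref{eq:transfer}, the trial function $f_0=\kappa_1G_1+\kappa_2G_2$ leaves an error $\cO(\sqrt{\as})$.
Lemma~2 of the End Matter, whose constants are here independent of $\as$, gives a solution $f=f_0+\cO(\sqrt{\as})$.
Apply Eq.~\eqref{eq:transfer} to each shape.~$\square$

All of these shapes thus acquire the correct NLL terms and pass the $\as\to0$ test of Ref.~\cite{PS20}.
The remainder is $\cO(\sqrt{\as})$, which is larger than a typical NNLL term.
Known kernel changes can also be applied during showering~\cite{BSS}, whereas Theorem~2 uses neither the kernels nor the emission history.

The joint dependence on two observables is essential.
Reference~\cite{APW} notes that sums of single-variable functions miss correlations in a joint distribution.
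We find that they already fail for single-differential spectra.

\emph{Theorem 3.}
Let Assumption~A and Eq.~\eqref{eq:defect} hold for the angularities, with $\kappa_1\ne0$.
Let $w\propto\exp\sum_{i=1}^nf_i(\ell_{\gamma_i})$, with $n$ and the $\gamma_i$ fixed, and with the $f_i$ bounded and Lipschitz uniformly in $\as$.
Then on every window $W$, $\sup_W|\ln(\Sigma_p/\Sigma_r)|$ stays bounded away from zero as $\as\to0$.

\emph{Proof.}
By Lemma~1,
\begin{equation}\label{eq:single}
\ln\frac{\Sigma_p}{\Sigma_q}=\sum_i\big[f_i\big(\min(x,\gamma_iy)\big)-f_i(0)\big]+\cO(\sqrt{\as})\,.
\end{equation}
Choose a rectangle in $W$, with sides parallel to the axes, that avoids all lines $x=\gamma_iy$.
There the sum is a function of $x$ plus a function of $y$, so its alternating sum over the four corners vanishes.
For $D$, the alternating sum tends to $\kappa_1\!\int dx\,dy\,\partial_x\partial_yG_1$, which is nonzero by the series in Eq.~\eqref{eq:G1}.
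At least a quarter of this remains at one corner.~$\square$

Equation~\eqref{eq:single} also quantifies thrust-only reweighting.
A weight of this kind that corrects thrust must have $f_1(x)-f_1(0)\to D(x,x/2)$.
It supplies this same amount to broadening, which needs $D(x,x)$.
For either term of Eq.~\eqref{eq:defect}, the fraction supplied tends to $1/2$ at small $x$.
Thrust therefore does improve broadening, in line with the observation of Ref.~\cite{AHLT}, but leaves an NLL error.

\head{Propagation of Theory Uncertainties.}
Theorem~1 applies to each scale variation of the input that satisfies Assumption~B.
The resulting weights reproduce the analytic uncertainty band at every point of $W$, including its correlations across $L$ and $\beta$.
For two inputs $r$ and $r'$, the argument for Eq.~\eqref{eq:bound} also gives
\begin{equation}\label{eq:var}
\sup_\Phi\Big|\ln\frac{w'}{w}\Big|\le3\sup_W\Big|\ln\frac{\Sigma_{r'}}{\Sigma_r}\Big|+\cO(\as^k)\,.
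\end{equation}
A small change of the input thus has a comparably small effect on every observable.

\head{Outlook.}
We have shown that a positive weight built from two angularities can carry the resummation of a continuum of event shapes to any logarithmic order.
Its blur is already parametrically small with two angularities, which suggests an explanation for the saturation seen in Ref.~\cite{LPW}.

Several limitations remain.
First, Assumptions A and B are proved here only for an independent-emission shower.
They must be checked for a production generator, particularly as some dipole showers have subleading-color errors of LL size or super-leading logarithms~\cite{PS18,PS20}.
Second, we claim no gain near the Sudakov peak or in the fixed-order region, where the moments of Refs.~\cite{AHLT,APW} remain the appropriate tool.
Third, shapes of the same type receive the same leading correction, so errors that distinguish them require further variables in the weight.
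Finally, we have treated expectation values as exact and made no numerical study.
The degree $N$ and the sample size needed at physical $\as$ are still to be determined.

\section*{End Matter}

\head{Solving the moment conditions.}
Let $\cF$ be a finite-dimensional space of Lipschitz functions that vanish at the origin and are determined by their values in $L^2(\nu)$.
Choose $\Lambda\ge1$ and $M$ such that
\begin{equation}
\|\Pi g\|\le\Lambda\sup|g|\,,\qquad \Lip f\le M\|f\|\quad(f\in\cF)\,,
\end{equation}
where $\sup$ runs over the input cuts.
Write $E[f]=\cK[f]-D=\ln(\Sigma_p/\Sigma_r)$.

\emph{Lemma 2.}
Assume A.
Let $f_0\in\cF$ have $\|f_0\|=\cO(1)$ and $\delta=\sup|E[f_0]|$.
Suppose that $\Lambda^2\delta\to0$ and $\Lambda M\sqrt{\as}\to0$.
For small $\as$, Eq.~\eqref{eq:iter} is a contraction of the ball $\|f-f_0\|\le1/(100\Lambda)$.
Its fixed point obeys $\|f-f_0\|\le4\Lambda\delta$ and $\sup|E[f]|\le9\Lambda\delta$.

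\emph{Proof.}
In the ball, the first line of Eq.~\eqref{eq:der} gives $|E|\le3/(100\Lambda)$, so $|1-e^E|\le6/(100\Lambda)$.
Since $\Pi g=g$ on $\cF$, the derivative of the map is
\begin{equation}
g\ \mapsto\ \Pi\big[(g-\cK'g)+(1-e^{E})\,\cK'g\big]\,.
\end{equation}
By Eq.~\eqref{eq:der}, its norm is at most $C\Lambda M\sqrt{\as}+0.12\le1/2$.
The center moves by at most $2\Lambda\delta\le1/(200\Lambda)$.
The ball is thus mapped into itself, and the fixed point lies within $4\Lambda\delta$ of $f_0$.
There $|E|\le\delta+8\Lambda\delta$.~$\square$

\head{Proof of Theorem 1.}
We first bound $\Lambda$ and $M$.
Wilhelmsen's Markov inequality~\cite{Wil} states that $\sup|\nabla P|\le(4N^2/d)\sup|P|$ for a polynomial of degree $N$ on a convex body of minimal width $d$.
Applied on $W^+$, it gives $\sup_{W^+}|P|\le\sup_W|P|+\frac12\sup_{W^+}|P|$.
Hence
\begin{equation}\label{eq:ext}
\|f\|\le2\sup_W|f|\,,\qquad M\le CN^2\,.
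\end{equation}
Applied on $W$, it shows that $|P|$ exceeds half its maximum on an area of at least $c/N^4$.
Thus $\sup_W|P|\le CN^2\|P\|_{L^2(W)}$, and we may take $\Lambda=CN^2$.
As $\sigma<1/8$, both $\Lambda M\sqrt{\as}$ and $\Lambda^2\sqrt{\as}$ vanish as a positive power of $\as$.

Next we construct an approximate solution by iterated bias correction, a device familiar from statistics~\cite{HM}.
Fix an integer $J\ge4$, and replace $D$ and the $m_{ij}$ with $i+j<J$ by members of $\mathcal{A}$, at a cost $\cO(\as^J)$.
Define
\begin{equation}
\mathcal{T}[\varphi]=\sum_{0<i+j<J}\frac{\as^{(i+j)/2}\,m_{ij}}{i!\,j!}\;
e^{-\varphi}\,\partial_x^i\partial_y^j\,e^{\varphi}\,.
\end{equation}
This is a polynomial in derivatives of $\varphi$, with coefficients in $\sqrt{\as}\,\mathcal{A}$.
The class $\mathcal{A}$ is closed under products and derivatives.
So if $\varphi,\psi\in\mathcal{A}$ differ by an element of $\as^{n/2}\mathcal{A}$, their values of $\ln(1+\mathcal{T})$ differ by an element of $\as^{(n+1)/2}\mathcal{A}$.
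The sequence
\begin{equation}
\varphi_0=D\,,\qquad \varphi_{n+1}=D-\ln\big(1+\mathcal{T}[\varphi_n]\big)
\end{equation}
therefore has $\varphi_{n+1}-\varphi_n\in\as^{(n+1)/2}\mathcal{A}$, and
\begin{equation}\label{eq:phi}
\varphi_J+\ln\big(1+\mathcal{T}[\varphi_J]\big)=D+\cO(\as^{J/2})\,.
\end{equation}

Extend $\varphi_J$ to $[0,\ell_*]^2$ with Stein's extension operator, which is bounded in every $C^n$ norm~\cite{Stein}.
Let $P$ be its Chebyshev series, truncated at degree $\lfloor N/2\rfloor$ in each variable.
Integration by parts shows that the coefficients decay faster than any power of their index, with prefactors that are powers of $\ln(1/\as)$.
The $j$th derivative of the $n$th Chebyshev polynomial is $\cO(n^{2j})$.
Hence $P-\varphi_J$ and its first $J$ derivatives are smaller than any power of $\as$, and Eq.~\eqref{eq:phi} also holds for $P$.

Let $f_0$ be the corresponding element of $\cF$.
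On $W$ it differs from $D$ by at most $\sqrt{\as}$ times a power of $\ln(1/\as)$.
By Eq.~\eqref{eq:ext}, $\|f_0\|=\cO(1)$.
For $t\in W$, Lemma~1 bounds the probability of $s\notin W^+$ by $C\exp(-c\,\as^{4\sigma-1})$.
It also gives $\langle e^{f}\rangle_0=1+\cO(e^{-c/\as})$ for any bounded $f\in\cF$, because $\chi$ vanishes near the origin.
On the convex set $W^+$ we Taylor-expand $e^{P(s)}$ about $t$, and bound the remainder with Eq.~\eqref{eq:mom}.
This gives
\begin{equation}
\cK[f_0]=P+\ln\big(1+\mathcal{T}[P]\big)+\cO(\as^{J/2-1})\,,
\end{equation}
so that $\delta=\cO(\as^{J/2-1})$.

Lemma~2 now yields a solution with $\sup_W|E|=\cO(\as^{J/2-2})$.
The starting point lies in the contraction ball, since $\|\Pi D-f_0\|\le\Lambda\sup_W|D-f_0|=o(1/\Lambda)$.
The iteration makes no reference to $J$, so its limit is the same for all $J$.
This proves Eq.~\eqref{eq:main}.

Lastly, for bounded $f,f'\in\cF$, Eqs.~\eqref{eq:der} and~\eqref{eq:ext} give
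\begin{equation}
\|f-f'\|\le2\sup_W\big|\cK[f]-\cK[f']\big|+CM\sqrt{\as}\,\|f-f'\|\,.
\end{equation}
For small $\as$, $CM\sqrt{\as}\le1/3$.
Taking $f'=0$ proves Eq.~\eqref{eq:bound}, and taking the solution for $r'$ proves Eq.~\eqref{eq:var}.~$\square$

\head{A prior that satisfies both assumptions.}
Let emissions form a Poisson process in $U=\ln(1/z)>U_0$ and $H=\ln(1/\theta)>0$.
Its density is $\as\tilde\omega(\ell)$ for $\ell=\as(U+H)<\ell_*$, and zero beyond.
Here $\tilde\omega=\omega+\as\omega_1$.
The smooth function $\omega_1$ and the constant $U_0\ge0$ set the cusp and hard-collinear terms, correctly or not.
The observables are $V_\beta=e_\beta=\sum_ie^{-U_i-\beta H_i}$.
We take a target of the usual form, in which $\ln\Sigma_r+R(\Delta)/\as$ is a polynomial in $\as$ with coefficients smooth on $W$.

Put $\xi=U+\beta H-L$.
The density of emissions in $\xi$ is at most a constant $\bar\omega$.
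The cut requires an empty triangle and $S\equiv\sum_{\xi_i>0}e^{-\xi_i}<1$, so
\begin{equation}\label{eq:model}
\Sigma_q=e^{-\mu(\Delta)}\,\mathbb{P}(S<1)\,,
\end{equation}
where $\mu(\Delta)=R(\Delta)/\as+\cO(1)$ is the mean number of emissions in $\Delta$.
Forbidding $0<\xi<\xi_0$ and using Markov's inequality on the rest gives $\mathbb{P}(S<1)\ge e^{-\bar\omega\xi_0}(1-\bar\omega e^{-\xi_0})\ge c$ for a large fixed $\xi_0$.
Two vetoes require $\Delta\cup\Delta'$ to be empty.
This proves Assumption~A.

The model does not conserve energy, so the second bound of Eq.~\eqref{eq:kin} becomes $e_\gamma\le\zeta^{1-\gamma/\beta}e_\beta^{\gamma/\beta}$, with $\zeta=\sum_iz_i$.
Since $\langle\zeta\rangle_t\le\langle\zeta\rangle_0/\mathbb{P}(S<1)\le C$, we have $\mathbb{P}_t(\as\ln\zeta>\delta)\le Ce^{-\delta/\as}$.
Lemma~1 is therefore unaffected.

For Assumption~B, take $t\in W$ and set $\rho=\beta_-/\beta$, $a=(\beta_+-\beta)H$ and $a'=(1/\rho-1)(U-U_0)$.
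Before clipping,
\begin{align}
\hat x-x&=-\as\ln\sum_ie^{-(\xi_i+a_i)}\,,\label{eq:corner}\\
\hat y-y&=\frac{\as}{\beta_-}\Big[(1-\rho)U_0-\ln\sum_ie^{-\rho(\xi_i+a'_i)}\Big]\,.\nonumber
\end{align}
With $n=\ln(1/\as)$, retain three regions of $\xi>0$: the soft corner $\xi+a<n/\sqrt{\as}$, the collinear corner $\xi+a'<n/\sqrt{\as}$, and the remainder of the band $\xi<n^2$.
For small $\as$ they are disjoint, and each has a mean occupation of order $n^2$.
Compute $S$ from these regions only, and each sum in Eq.~\eqref{eq:corner} from its own corner.

This truncation is accurate beyond all powers of $\as$.
Except with a probability that small, there are fewer than $\as^{-2}$ emissions in total, and each corner contains one within half its size.
The omitted terms in Eq.~\eqref{eq:corner} then have relative size at most $\as^{-2}e^{-\rho n/(2\sqrt{\as})}$, and clipping is inactive.
The veto decision changes only if $1\le S\le1+\as^{-2}e^{-n^2}$.
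For any interval $I\subset[1,\infty)$, the Mecke identity for Poisson processes~\cite{LP} gives
\begin{align}
\mathbb{P}(S\in I)&\le\mathbb{E}\big[S\,\Theta(S\in I)\big]\nonumber\\
&\le\bar\omega\int_0^1dv\,\mathbb{P}(S+v\in I)\le\bar\omega\,|I|\,,
\end{align}
so this case is negligible as well.

Hence $\mathbb{P}(S<1)\,m_{ij}$ equals, to all powers, the mean of
\begin{equation}
F=\Theta(S<1)\,\as^{-(i+j)/2}(\hat x-x)^i(\hat y-y)^j
\end{equation}
in the truncated process, with $F=0$ if a corner is empty.
Use coordinates $(\xi,a)$ and $(\xi,a')$ in the corners, and record only $\xi$ in the band.
The domains and the step function are then independent of $t$.
The three densities are
\begin{equation}
\frac{\as\tilde\omega}{\beta_+-\beta}\,,\qquad
\frac{\as\tilde\omega}{\beta(1/\rho-1)}\,,\qquad
\as\!\int dH\,\tilde\omega\,,
\end{equation}
where the integral runs between the corners.
Their logarithms have bounded $t$ derivatives of every order.
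Differentiating the Poisson law thus brings down factors bounded by polynomials in $n$ and in the number $\mathcal{N}$ of retained emissions.

The function $F$ depends on $t$ only through $\rho$.
Let $h$ be the smallest $\xi_i+a_i'$, and put $d_i=\xi_i+a_i'-h$.
The second logarithm in Eq.~\eqref{eq:corner} is $-\rho h+\ln\sum_ie^{-\rho d_i}$.
Here $\sqrt{\as}\,h\le n$, the sum is at least one, and each of its $\rho$ derivatives is $\cO(\mathcal{N})$.
The first logarithm is bounded in the same way.
So $F$ and its derivatives are also bounded by polynomials in $n$ and $\mathcal{N}$.
All moments of $\mathcal{N}$ are bounded by powers of $n$, and the mean of $F$ therefore lies in $\mathcal{A}$.

The case $i=j=0$ shows that $\mathbb{P}(S<1)$ is regular.
It is bounded below, so its logarithm and all the $m_{ij}$ are regular.
The difference $\mu(\Delta)-R(\Delta)/\as$ is smooth with bounded derivatives, so Eq.~\eqref{eq:model} shows that $D$ is bounded and regular.
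This proves Assumption~B, and Theorem~1 holds for this prior without further hypotheses.

\end{document}
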